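\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\Zs}{\mathbb Z^*}\newcommand{\Fs}{F^*}\newcommand{\TT}{\mathcal T}
\newcommand{\End}{\mathsf{end}}\newcommand{\Nat}{\mathsf{nat}}\newcommand{\W}{\mathtt W}
\newcommand{\Rec}[2]{(\mathbf R\ #1\ \lambda i.\lambda\mathbf x.\,#2)}
\newcommand{\If}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\For}[2]{\mathtt{foreach}(#1)\{#2\}}
\newcommand{\xx}{\mathbf x}\newcommand{\yy}{\mathbf y}

\title{Deciding Extensional Equality of\\ Parameterised Multiparty Session Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
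\begin{document}\maketitle

\begin{abstract}
\noindent
Type checking a parameterised protocol requires showing that two session types agree for
all values of their parameters. The terminating algorithm of Deni\'elou, Yoshida, Bejleri
and Hu compares recursors structurally or over a finite range, and leaves other equations
to proofs by hand. We decide extensional equality over unbounded parameters, for
first-order recursors with Presburger indices and any nesting of loops, whenever one of
the two types is \emph{tame}. All types built with \texttt{foreach} are tame, as are all
types with linear recursors. The main step is that induction is complete for identities
between nested products with polynomial bounds in a free group. We also show that equality
is undecidable for higher-kinded recursors, and that subtyping is undecidable already for
tame types. Equality of two first-order types, neither of them tame, remains open.

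\smallskip\noindent\textbf{Keywords:} session types, dependent types, primitive recursion,
Presburger arithmetic, free groups.
\end{abstract}

\section{Introduction}

A protocol for a pipeline, a ring or a mesh is written once and run at many sizes.
The parameterised multiparty session types of Deni\'elou, Yoshida, Bejleri and Hu
\cite{DYBH} describe such a family by a single type, using the recursor $\mathbf R$ of
G\"odel's System~$\mathcal T$. Their main algorithmic theorem is that type checking
terminates. The equality of types on which it rests is, however, incomplete.

Consider the pipeline $\For{i<n}{\W[i+1]\to\W[i]:\langle\Nat\rangle}$. Its projection onto
$\W[j]$ is
\[
\Rec{\End}{\If{j=i+1}{!\langle\W[i],\Nat\rangle;\xx}
{\If{j=i}{?\langle\W[i+1],\Nat\rangle;\xx}{\xx}}}\ n ,
\]
whereas the code of a worker with $0<j<n$ has the type
$?\langle\W[j+1],\Nat\rangle;!\langle\W[j-1],\Nat\rangle;\End$.
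The algorithm of \cite{DYBH} can identify the two only when $n$ has a finite range. For
unbounded $n$, its authors use an extensional rule, \textsc{WfRecExt}, which has infinitely
many premises and lies outside their termination theorem. Their ring and mesh examples
need the same rule \cite[\S5]{DYBH}.

Can extensional equality be decided? With nested loops this is not a question of linear
arithmetic, even when every index is linear. Let $A,B$ be two messages, write $A^e$ for
$\For{k<e}{A}$, and put
\[
G(n,m)=\For{i<n}{\For{j<m}{(A^m)^i;A^j;B}}.
\]
Both $G(n,m)$ and $G(m,n)$ perform $A^k;B$ for $k=nm-1,\dots,0$, so they are equal. Their
iterations correspond through the relation $im+j=i'n+j'$. In fact, if equality is replaced
by subtyping, such comparisons encode Hilbert's tenth problem. We show that equality is
nevertheless decidable, because two loops that agree over a long enough stretch can always
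be synchronised by a word with fewer nested loops.

This paper makes the following contributions.
\begin{itemize}
\item \emph{A complete calculus} for identities between nested products with polynomial
bounds in a free group. Such identities are therefore decidable (Theorem~\ref{thm:words}).
\item \emph{Decidable extensional equality} between a tame type and an arbitrary
first-order type, with no bound on parameters or loop depth (Theorem~\ref{thm:main}). This
covers the pipeline, ring and mesh equations. Type checking with this equality terminates
(Corollary~\ref{cor:check}).
\item \emph{Limits.} Decidability fails for higher-kinded recursors, for multiplication in
conditions, and for subtyping (Theorem~\ref{thm:undec}).
\end{itemize}

Section~\ref{sec:types} defines types and loop words. Section~\ref{sec:words} proves
completeness, and Section~\ref{sec:check} applies it to types. Section~\ref{sec:limits}
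gives the negative results. Section~\ref{sec:related} states what remains open and
discusses earlier work.

\section{Types and loop words}\label{sec:types}

\subsection{First-order types}

One grammar serves for global and end-point types:
\[
T::= f[\vec e\,](\vec S;T_1,\dots,T_q)\mid \mu\yy.T\mid\yy\mid\xx\mid
\If{\phi}{T}{T'}\mid\Rec{T}{T'}\ e .
\]
A constructor $f$ is a message, input, output, selection, branching, $\End$ or value type,
together with its participant names and labels. Its arguments are the indices $\vec e$ of
its participants, its \emph{payloads} $\vec S$ and its \emph{continuations} $T_j$. We count
$\mu\yy$ as a constructor with one continuation, and $\yy$ as one with none. Distinct
binders have distinct names. Conditions $\phi$ are Presburger formulas, and indices $e$ are
Presburger-definable functions into $\N$.

As in \cite{DYBH}, payloads have no free type variables, and the \emph{body} $T'$ of a
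recursor has no free recursor variable other than its own $\xx$. The \emph{base} $T$ may
contain an outer one; this is how loops are nested. We call these types \emph{first-order},
since $\xx$ stands for a type and not for a family of types. Free index variables are
\emph{parameters}, and leading $\Pi$-binders are treated as parameters.

A recursor applied to $0$ reduces to its base. Applied to $n+1$, it reduces to its body,
with $n$ for $i$ and with the recursor applied to $n$ for $\xx$. So every valuation of the
parameters gives a finite normal form.

\begin{defn}[Extensional equality]
Let $\Gamma$ be a Presburger condition on the parameters, and let $T,T'$ have no free type
variables. We write $\Gamma\models T\equiv T'$ if their normal forms are
$\alpha$-equivalent under every valuation satisfying $\Gamma$.
\end{defn}

This is the relation established by hand in \cite[\S5]{DYBH}. As there, $\equiv$ does not
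unfold $\mu$.

\subsection{Tame types}

The \emph{Strahler number} of a normal form without continuations is $0$. Otherwise it is
the largest Strahler number of a continuation, plus one if two continuations attain it.
Payloads are ignored.

An \emph{instance} of a body is its normal form for given indices, with $\xx$ left as a
leaf. If $\xx$ occurs in an instance, the \emph{exits} of that instance are its subtrees,
outside payloads, that do not contain $\xx$.

\begin{defn}[Tameness]
A type is \emph{tame} if the exits of all instances of all its recursor bodies have bounded
Strahler number.
\end{defn}

There are two syntactic sufficient conditions.

\paragraph{Types built with \texttt{foreach}.}
The derived operators \texttt{foreach} and `;' of \cite{DYBH} produce bodies all of whose
leaves are $\xx$. These have no exits, however much they branch.

\paragraph{Linear types.}
Call $T$ \emph{linear} if no constructor has two continuations with a free recursor
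variable. Branch-free types are linear, and so is the negotiation loop of
\cite[\S5.6]{DYBH}. A path that enters a continuation with no free recursor variable never
leaves that subterm, so it takes at most $|T|$ such steps, where $|T|$ is the size of $T$.
Whenever two continuations tie, one of them is of this kind. Hence all Strahler numbers are
at most $|T|$.

\subsection{Loop words}

Let $F$ be the free group on $\mathtt a,\mathtt b$. \emph{Loop words}, or simply words, over
a commutative ring $\Lambda$ are given by
\[
E::=1\mid\mathtt a\mid\mathtt b\mid EE'\mid E^{-1}\mid\textstyle\prod_{s<P}E .
\]
Here $s$ is bound in $E$, and $P$ is a polynomial over $\Lambda$ in the other variables. The
\emph{depth} of a word is its nesting depth of products $\prod$. For a body $u$ we write
$U(t)=\prod_{s<t}u(s)$, and likewise $V$ for $v$. Over $\Z$, words take values in $F$: the
value $U(t)$ is determined for \emph{all} integers $t$ by the axioms
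\[
U(0)=1,\qquad U(t+1)=U(t)\,u(t).
\]
An identity is \emph{derivable} over $\Lambda$ if it follows from these axioms and the group
axioms by equational reasoning, substitution of polynomials for variables, and the rules
\[
\frac{E(t+1)=E(t)}{E(t)=E(0)}\ \textsc{Ind}
\qquad\qquad
\frac{E(Mt)=E'(Mt)}{E(t)=E'(t)}\ \textsc{Scale}\quad(M\in\Z,\ M\ge1).
\]

\begin{thm}[Completeness of induction]\label{thm:words}
An identity between loop words over $\Z$ holds for all integer values of its variables if
and only if it is derivable. It is decidable whether this is the case.
\end{thm}

\section{Properties of loop words}\label{sec:words}

\subsection{Basic properties}

\begin{lem}[Solution sets]\label{lem:closed}
For a word $E(\vec x)$ over $\Z$, the set $\{\vec x\in\Z^r: E(\vec x)=1\}$ is the zero set in
$\Z^r$ of finitely many integer polynomials.
\end{lem}
\begin{proof}
The Magnus map $\mathtt a\mapsto1+X$, $\mathtt b\mapsto1+Y$ embeds $F$ in the units of
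$\Z\langle\!\langle X,Y\rangle\!\rangle$ \cite{MKS}. By induction on $E$, each coefficient of
the image of $E(\vec x)$ is a rational polynomial in $\vec x$. This is clear for products and
inverses. For loops, use $U(t+1)-U(t)=U(t)(u(t)-1)$ and induction on the degree of the
monomial: $u(t)-1$ has no constant term, and indefinite sums of polynomials are polynomials.
Hilbert's basis theorem concludes.
\end{proof}

In particular \textsc{Scale} is sound. The other rules are clearly sound.

\paragraph{Infinite parameters.}
Let $\Zs$ and $\Fs$ be the ultrapowers along a nonprincipal ultrafilter on $\N$. Words over
$\Zs$ take values in $\Fs$, and an identity is \emph{true} if it holds for all values in
$\Zs$. We use transfer and countable saturation \cite{CK}: an internal set covered by
countably many internal sets is covered by finitely many of them. Thus countable internal
sets are finite, and every infinite interval contains an infinite interval that avoids a
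given countable set.

The cosets of $\Z$ in $\Zs$ are \emph{galaxies}. They form an ordered $\Q$-vector space.
From now on $\Lambda$ is a countable subring of $\Zs$. An element is \emph{generic} over
$\Lambda$ if it is not a root of a nonzero polynomial over $\Lambda$. All but countably many
elements are generic, and genericity depends only on the galaxy. Put
$\overline\Lambda=\Q\Lambda\cap\Zs$, and call $\Lambda$ \emph{pure} if
$\Lambda=\overline\Lambda$. A pure ring admits division with remainder by nonzero elements
of $\Z$.

\begin{lem}[Substitution]\label{lem:subst}\hfill
\begin{enumerate}
\item[(1)] A true identity over $\Lambda$ stays true under any ring homomorphism
$\varphi:\Lambda\to\Zs$.
\item[(2)] Let $\Lambda$ be pure and $\tau$ generic. Any finitely many elements of
$\overline{\Lambda[\tau]}$ lie in a polynomial ring $\Lambda[\tau_0]$, where $\tau=M\tau_0+c$
with $M,c\in\Z$ and $0\le c<M$.
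\end{enumerate}
\end{lem}
\begin{proof}
(1) For closed words, treat the coefficients as variables and transfer
Lemma~\ref{lem:closed}. For a free variable, substitute a generic element and extend
$\varphi$ to it arbitrarily.

(2) Suppose $mr=p(\tau)$ with $p\in\Lambda[t]$, and let $m$ divide $M$. Then
$(p(\tau)-p(c))/m\in\Lambda[\tau_0]$. So $p(c)/m$ lies in $\Zs$, hence in $\Lambda$, and
$r\in\Lambda[\tau_0]$.
\end{proof}

\paragraph{Blocks.}
By transfer, $\Fs$ has a Cayley tree, with internal geodesics $[g,h]$. Let $F_d$ be the
subgroup of values of closed words over $\Zs$ of depth at most $d$; so $F_0=F$. Its left
cosets are the \emph{$d$-blocks}, and $g\sim_d h$ means $g^{-1}h\in F_d$.

A block is a countable union of internal sets. It is also convex. This follows by induction
on words, since $[1,gh]\subseteq[1,g]\cup g[1,h]$ and $[U(i),U(j)]$ is covered by the
geodesics $[U(t),U(t+1)]$ with $i\le t<j$.

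\begin{lem}[Chains]\label{lem:chain}\hfill
\begin{enumerate}
\item[(1)] Let $y_0,\dots,y_N$ be an internal sequence in $\Fs$ such that no point lies on
three consecutive geodesics $[y_k,y_{k+1}]$. Then, for $0<k<N$, the median $m_k$ of
$y_{k-1},y_k,y_{k+1}$ lies on $[y_0,y_N]$.
\item[(2)] Let $B_0,\dots,B_m$ be finitely many $d$-blocks, with $m\ge1$ and
$B_{k-1}\ne B_k$. Suppose $X_k\supseteq B_{k-1}\cup B_k$ are convex sets with
$X_k\cap X_{k+1}=B_k$. Then $B_0\ne B_m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On $[y_k,y_{k+1}]$ the point $m_k$ strictly precedes $m_{k+1}$. So the path through
$y_0,m_1,\dots,m_{N-1},y_N$ never backtracks.

(2) For $m\ge2$, apply (1) to points $y_k\in B_k$. The geodesic $[y_0,y_m]$ contains
$m_1\in B_1$, so its ends are not both in the convex set $B_0$.
\end{proof}

\subsection{Lines and their forests}

For $d\ge1$, a \emph{$d$-line} is a map $L(t)=gU(t)$ on $\Zs$, where $g\in\Fs$ and the body
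$u(t)$ has depth at most $d-1$ and no other free variable. The line is \emph{over $\Lambda$}
if $u$ is; $g$ is unrestricted. The $(d-1)$-block of $L(t)$ depends only on the galaxy of
$t$, so we may apply $L$ to galaxies when speaking of blocks. The union of these blocks is
the \emph{trace} of $L$, and it is convex. The line is \emph{flat} if its trace is one
block, and \emph{essential} otherwise.

The following is an analogue for loops of the periodicity theorem of Fine and Wilf
\cite{FW}.

\begin{prop}[Synchronisation]\label{prop:sync}
Let $L,L'$ be essential $d$-lines over $\Lambda$ whose traces share at least two
$(d-1)$-blocks. Let $i,j\in\Lambda$ satisfy $L(i)\sim_{d-1}L'(j)$. Then there are nonzero
$a,b\in\Z$ and a word $H$ over $\Lambda$, of depth at most $d-1$, such that
\[
L(i+at)\,H(t)=L'(j+bt)\qquad\text{for all }t\in\Zs .
\]
In particular the two traces are equal.
\end{prop}

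We prove this together with Lemmas~\ref{lem:forest}--\ref{lem:overlap}, by induction.
\emph{Fix $d\ge0$. Assume the proposition at levels $1,\dots,d$, and those lemmas at levels
below $d$.} We prove the lemmas at level $d$, and then the proposition at level $d+1$.

Let $\TT_0$ be the Cayley graph of $\Fs$ for $\mathtt a,\mathtt b$, regarded as an ordinary
graph. For $d\ge1$, let $\TT_d$ be the bipartite graph whose vertices are the $(d-1)$-blocks
and the traces of essential $d$-lines, with an edge for each inclusion. An element of $\Fs$
also names the vertex given by its block.

By \textsc{Ind}, $U(P)\prod_{s<t}u(P+s)=U(P+t)$ is derivable. Taking $t=-P$ turns an inverse
loop into a loop. So for $d\ge1$ every word of depth at most $d$ is derivably of the form
\begin{equation}\label{eq:form}
h_0\,U_1(P_1)\,h_1\cdots U_m(P_m)\,h_m ,
\end{equation}
with all $h_k$ and all bodies of depth at most $d-1$. We always use this form.

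Read from a starting point in $\Fs$, a closed word \eqref{eq:form} runs along $m$ lines,
the $k$th from $0$ to $P_k$. Omitting the flat ones leaves a \emph{walk}
$x_0,\ell_1,x_1,\ell_2,\dots$ in $\TT_d$, in which blocks and traces alternate. Each step has
an \emph{anchor} in $\Fs$, namely the point $L(0)$ or $L(P_k)$ at which the word enters or
leaves the line $L$. For $d=0$ the walk is the usual path spelt by the word.

\begin{lem}[Forest]\label{lem:forest}
The graph $\TT_d$ is a forest, and $g,h$ lie in one component exactly when $g\sim_d h$. In
that case each point of $[g,h]$ is within $\TT_d$-distance $1$ of the $\TT_d$-geodesic from
$g$ to $h$.
\end{lem}
\begin{proof}
The case $d=0$ is clear. For $d\ge1$, distinct traces share at most one block by
Proposition~\ref{prop:sync}, so Lemma~\ref{lem:chain}(2) excludes cycles. Each trace lies in
one $d$-block, and walks connect each $d$-block. Finally, the blocks and traces along a path
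have a convex union, which therefore contains $[g,h]$.
\end{proof}

\begin{lem}[Invariance]\label{lem:inv}
Let $E$ be a closed word over $\Lambda$ of depth at most $d$, and let
$\varphi:\Lambda\to\Zs$ be an injective homomorphism. The walks of $E$ and of its image
$E^\varphi$ have the same length and the same coincidences between vertices.
\end{lem}
\begin{proof}
For $d=0$ the two words are identical. For $d\ge1$, the same loops are flat in both, by
Lemma~\ref{lem:dich} at level $d-1$.

Suppose two steps of the walk of $E$ from $1$ cross the same edge. Applied at their anchors,
Proposition~\ref{prop:sync} gives a true identity over $\Lambda$. By
Lemma~\ref{lem:subst}(1) it stays true under $\varphi$. So the corresponding steps for
$E^\varphi$ have the same block and the same trace, and cross the same edge. The converse
follows using $\varphi^{-1}$. In a forest, two vertices of a walk coincide exactly when
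every edge is crossed an even number of times between them.
\end{proof}

\begin{lem}[Reduction]\label{lem:red}
Let $\Lambda$ be pure.
\begin{enumerate}
\item[(1)] If $d\ge1$, a closed word over $\Lambda$ of depth at most $d$ with value in
$F_{d-1}$ is derivably equal to a word over $\Lambda$ of depth at most $d-1$.
\item[(2)] Every true identity over $\Lambda$ of depth at most $d$ is derivable over
$\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Call a word \emph{shallow} if its depth is at most $d-1$. True shallow identities are
derivable, by (2) at level $d-1$.

Consider a true identity $X(t)H(t)=X'(t)$ with $H$ shallow. Suppose that $X(t+1)=X(t)e(t)$
and $X'(t+1)=X'(t)e'(t)$ are derivable with $e,e'$ shallow. Then $e(t)H(t+1)=H(t)e'(t)$ is
true and shallow. By \textsc{Ind}, $X(t)H(t)X'(t)^{-1}$ is derivably constant. Hence
\emph{such an identity is derivable as soon as one instance is}.

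We use induction on $m$ in \eqref{eq:form}. Let $m>0$. If no loop is flat, the walk is a
closed walk in a forest, so it backtracks. This leaves three cases.

\smallskip\noindent\textbf{Case: a loop $U(P)$ is flat.}
Lemma~\ref{lem:dich} at level $d-1$ gives $H(t)=U(Mt)$ with $H$ shallow. This is derivable
from its instance $t=0$. Divide $P$ by $M$ with remainder to make $U(P)$ shallow.

\smallskip\noindent\textbf{Case: an essential loop $U(P)$ ends in the block where it starts.}
Proposition~\ref{prop:sync} gives $U(at)H(t)=U(P+bt)$. Suppose $a=b$. By
Lemma~\ref{lem:dich} at level $d-1$, the line $U$ is injective on the galaxies of some ray.
So $P\in\Z$, and the loop can be unrolled. Suppose $a\ne b$. Choose $t_0\in\Lambda$ with
$P+bt_0-at_0\in\Z$. After cancelling $U(at_0)$, the instance $t=t_0$ is shallow. So the
identity is derivable, and $t=0$ gives $U(P)=H(0)$.

\smallskip\noindent\textbf{Case: consecutive essential loops in $U(P)\,h\,V(Q)$ have the same
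trace.}
Proposition~\ref{prop:sync} gives $U(P+at)H(t)=U(P)\,h\,V(bt)$. This is derivable from its
instance $H(0)=h$. Divide $Q$ by $b$ with remainder to merge the two loops into one.

\smallskip
(2) For closed identities, use (1) and induction on $d$; at depth $0$ the group axioms
suffice. We then use induction on the number of free variables. Substitute for one variable
$t$ a generic $\tau$ that is divisible by every positive integer. The resulting identity has
a derivation over $\overline{\Lambda[\tau]}$. By Lemma~\ref{lem:subst}(2), all coefficients
of this derivation lie in some polynomial ring $\Lambda[\tau/M]$. Read $\tau/M$ as a fresh
variable and apply \textsc{Scale}.
\end{proof}

\subsection{Flat and essential lines}

Let $L=gU$ be a $(d+1)$-line over $\Lambda$, and let $\tau$ be generic. The walks of
$u(\tau+k)$ from $L(\tau+k)$, for $k\in\Z$, join up and span a subtree of $\TT_d$. Apply
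Lemma~\ref{lem:inv} to finite products of these words, with $\varphi(\tau)=\tau+1$. It
follows that advancing by one iteration defines an automorphism $\sigma$ of this subtree.
It inverts no edge: for $d\ge1$ it respects the bipartition, and for $d=0$ it is a left
multiplication in a free group.

So $\sigma$ either fixes a vertex, or translates a unique bi-infinite path, its \emph{axis}
\cite[I.6.4]{Serre}. We call $L$ \emph{elliptic} or \emph{hyperbolic} accordingly. By
Lemma~\ref{lem:inv}, this does not depend on $\tau$ and is unchanged by injective
homomorphisms of $\Lambda$.

\begin{lem}[Dichotomy]\label{lem:dich}
Let $L=gU$ be a $(d+1)$-line over $\Lambda$.
\begin{enumerate}
\item[(1)] If $L$ is elliptic, then $U(Mt)=H(t)$ is true for some integer $M\ge1$ and some
$H$ over $\overline\Lambda$ of depth at most $d$.
\item[(2)] If $L$ is hyperbolic, then finitely many galaxies, the \emph{breaks}, cut
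$\Zs/\Z$ into closed intervals, the \emph{arcs}, such that for galaxies $i<i'$ in one arc:
\begin{enumerate}
\item[(a)] $L(i)\not\sim_d L(i')$;
\item[(b)] in each galaxy strictly between $i$ and $i'$, every geodesic from the block
$L(i)$ to the block $L(i')$ meets $[L(t),L(t+1)]$ for at least one of any five consecutive
$t$.
\end{enumerate}
\end{enumerate}
So $L$ is flat exactly when it is elliptic, and injective homomorphisms preserve and reflect
flatness.
\end{lem}
\begin{proof}
We may take $g=1$.

(1) If $d=0$, then $u=1$. Let $d\ge1$. We first find $M\ge1$ and a word $p$ over
$\overline\Lambda$, of depth at most $d$, such that $Y(t)=U(Mt)p(t)$ satisfies
\begin{equation}\label{eq:Y}
Y(t)\sim_{d-1}Y(t+1)\qquad\text{for all generic }t.
\end{equation}

\noindent\textbf{Case: $\sigma$ fixes a block.}
Take $M=1$, and let $p$ be the prefix of $u$ that reaches this block. Then \eqref{eq:Y} holds
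at $\tau$, and so at every generic $t$ by Lemma~\ref{lem:inv}.

\smallskip\noindent\textbf{Case: $\sigma$ fixes a trace $\ell$.}
Let the walk of $u(\tau)$ visit $\ell$ along the lines $L_1(\tau;s),\dots,L_r(\tau;s)$, in
this order, the $k$th from $s=0$ to $s=P_k(\tau)$. Each $L_k(t;s)$ is $U(t)$ times a word
over $\Lambda$ of depth at most $d$. The next visit is along
$L_{r+1}(\tau;s)$, where $L_{r+1}(t;s)=L_1(t+1;s)$.

In a forest, a walk returns to $\ell$ by the edge through which it left. Hence
$L_k(\tau;P_k(\tau))\sim_{d-1}L_{k+1}(\tau;0)$. Proposition~\ref{prop:sync} gives identities
over $\Lambda[\tau]$,
\[
L_k(\tau;P_k(\tau)+a_ks)\,H_k(\tau,s)=L_{k+1}(\tau;b_ks).
\]
By Lemma~\ref{lem:subst}(1), they hold with any $t\in\Zs$ in place of $\tau$. Composing them
on galaxies, we obtain $\psi\in(\Q\Lambda)[t]$ and $\lambda\in\Q\setminus\{0\}$ with
\[
L_1(t+1;s)\sim_{d-1}L_1(t;\lfloor\psi(t)+\lambda s\rfloor)\qquad\text{for all }s,t.
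\]
The operator $\chi\mapsto\chi(t)-\lambda\chi(t+1)$ is surjective on $(\Q\Lambda)[t]$. Let
$\chi$ be a preimage of $\psi$. Then $L_1(t;\lfloor\chi(t)\rfloor)$ stays in the same
$(d-1)$-block when $t$ increases by one. If $M$ clears the denominators of $\chi$, then
$\lfloor\chi(Mt)\rfloor\in\overline\Lambda[t]$. So
$Y(t)=L_1(Mt;\lfloor\chi(Mt)\rfloor)$ satisfies \eqref{eq:Y}.

\smallskip
In both cases the increment
\[
e(t)=Y(t)^{-1}Y(t+1)=p(t)^{-1}u(Mt)\cdots u(Mt+M-1)\,p(t+1)
\]
has depth at most $d$, and takes values in $F_{d-1}$ at generic points. Apply
Lemma~\ref{lem:red}(1) at such a point, and then Lemma~\ref{lem:subst}. The point lies in a
residue class $c\bmod N$ for which $e(Nt+c)=e_c(t)$ is true, with $e_c$ over
$\overline\Lambda$ of depth at most $d-1$.

By saturation, finitely many of these classes cover all but finitely many points, and hence
cover $\Zs$. Passing to a common modulus $N$, we obtain
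\[
U(MNt)=p(0)\,\Bigl(\prod_{s<t}e_0(s)\cdots e_{N-1}(s)\Bigr)\,p(Nt)^{-1},
\]
whose right side has depth at most $d$.

(2) For generic $t$, consider the $\TT_d$-geodesics from $L(t-3)$ to $L(t)$ and from
$L(t+3)$ to $L(t+6)$. Their projections onto the axis are at distance at least $3$. By
Lemma~\ref{lem:forest},
\[
[L(t-3),L(t)]\cap[L(t+3),L(t+6)]=\emptyset .
\]
The set of $t$ for which this fails is internal and countable, so it is finite. Its galaxies
are the breaks.

Given two galaxies in one arc, choose representatives $i$ and $i'=i+3N$ with no failure
between them. By Lemma~\ref{lem:chain}(1), $[L(i),L(i')]$ meets $[L(i+3k),L(i+3k+3)]$ for
$0<k<N$. Over a generic galaxy between $i$ and $i'$, these meeting points form an unbounded
set in $\TT_d$. Lemma~\ref{lem:forest} now gives (a). A point of $[L(i),L(i')]$ outside the
two end blocks lies on every geodesic joining these blocks, which gives (b).
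\end{proof}

\subsection{Overlapping lines}

A \emph{parallelism} between $(d+1)$-lines $L,L'$ is a map $\gamma(s)=\lambda s+c$ on
$\Zs/\Z$, with $\lambda\in\Q\setminus\{0\}$, such that $L(s)\sim_dL'(\gamma s)$ for all $s$.
Parallelisms can be composed and inverted.

\begin{lem}[Overlap]\label{lem:overlap}
Let $L,L'$ be essential $(d+1)$-lines over $\Lambda$. Let $i_0<i_1$ lie in one arc of $L$ and
$j_0,j_1$ in one arc of $L'$, with $L(i_k)\sim_dL'(j_k)$ for $k=0,1$. Then there are
$\tau,\tau'\in\Zs$, nonzero $a,b\in\Z$, and a word $H$ over $\Lambda$ of depth at most $d$,
such that
\begin{equation}\label{eq:H}
L(s)\,H(s,s')=L'(s')
\end{equation}
whenever $(s,s')=(\tau+at,\tau'+bt)$ with $t\in\Zs$. The resulting parallelism sends $i_k$ to
$j_k$.
\end{lem}
\begin{proof}
Let $\Sigma$ be a geodesic $[L(i_0),L(i_1)]$, for some representatives of the two galaxies.
By Lemma~\ref{lem:dich}(2) and convexity, the $d$-blocks that it meets are exactly those of
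$L$ between $i_0$ and $i_1$. They are also exactly those of $L'$ between $j_0$ and $j_1$.
This defines a bijection $\beta$ between the two intervals of galaxies, with
$L(s)\sim_dL'(\beta s)$. The same argument on subintervals shows that $\beta$ is monotone.

Choose an infinite interval $I$ of generic elements between $i_0$ and $i_1$. Choose an
infinite interval $J$ of generic elements whose galaxies lie strictly inside $\beta(I)$.
Consider the internal set
\[
\mathcal P=\{(s,s')\in I\times J:\ [L(s),L(s+1)]\cap[L'(s'),L'(s'+1)]\ne\emptyset\}.
\]

\noindent\textbf{The axes coincide.}
Take a galaxy that meets $J$. For $t'$ ranging over it with bounded gaps, $\Sigma$ meets
$[L'(t'),L'(t'+1)]$. Each meeting point lies on some $[L(t),L(t+1)]$, where $t$ is in the
galaxy that corresponds under $\beta$. By Lemma~\ref{lem:forest}, the $\TT_d$-distance from
$L(t)$ to $L'(t')$ is bounded. So the axis of $L'$ at this galaxy lies within bounded
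distance of the corresponding axis of $L$. In a tree this forces the two axes to be equal.

Moreover, the distance from $L(t)$ to $L(t+k)$ is at least $|k|$. So a galaxy strictly inside
$J$ supplies an infinite sequence in $\mathcal P$ whose second coordinates increase and whose
successive differences lie in a finite subset of $\Z^2$.

\smallskip\noindent\textbf{Every point of $\mathcal P$ satisfies \eqref{eq:H} for some $H$.}
If $d=0$, then $L(s)^{-1}L'(s')\in F$, and we take this constant word. If $d\ge1$, choose an
edge of the common axis. Both walks cross it, with anchors $L(s)w$ and $L'(s')w'$, where
$w,w'$ are words over $\Lambda[s,s']$ of depth at most $d$. Apply
Proposition~\ref{prop:sync} at level $d$ over that ring, and put $t=0$. It expresses the
quotient of the two anchors as a word over $\Lambda[s,s']$ of depth at most $d-1$. This gives
$H$.

\smallskip\noindent\textbf{One $H$ works along a straight line.}
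There are countably many words over $\Lambda$, so by saturation finitely many equations
\eqref{eq:H} cover $\mathcal P$. Since $L(0)^{-1}L'(0)\in F_{d+1}$, Lemma~\ref{lem:closed}
shows that each is equivalent to a system of polynomial equations over $\Zs$. Decompose the
corresponding subsets of the plane, over an algebraically closed field containing $\Zs$,
into irreducible components, $N$ in all.

Among any $N+1$ consecutive terms of our sequence, two lie on the same component. Hence there
are a component $C$ and $(a,b)\in\Z^2$, with $b>0$, such that $z,z+(a,b)\in C$ for infinitely
many terms $z$. So $C$ is the plane, or it is an irreducible curve that meets its translate
by $(a,b)$ infinitely often and therefore equals it. In either case $C$ contains the whole
line of direction $(a,b)$ through such a term $z=(\tau,\tau')$. We have $a\ne0$ because $L'$
is essential.

\smallskip\noindent\textbf{The end points match.}
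Let $\gamma$ be the resulting parallelism. By injectivity on arcs, $\gamma s=\beta s$
whenever $s$ lies between $i_0,i_1$ and $\gamma s$ lies between $j_0,j_1$. This applies on an
interval around $\tau$, so $\gamma$ and $\beta$ have the same orientation. If $\gamma i_k$ lay
beyond $j_k$, then $s=\gamma^{-1}j_k$ would lie strictly between $\tau$ and $i_k$ and satisfy
$\beta s=j_k$, which is impossible. Hence $\gamma i_k=j_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sync} at level $d+1$]
We first show that if $L$ is essential and $L(i)\sim_dL(i')$, then some parallelism from $L$
to itself sends the galaxy $i$ to $i'$. For $i=i'$ take the identity. For $i<i'$, use
induction on the number of breaks strictly between them.

These breaks cut $[i,i']$ into parts of arcs. Apply Lemma~\ref{lem:chain}(2) to the unions of
the blocks along these parts. Two consecutive parts, meeting at a break $e$, must share a
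second block. So $L(s)\sim_dL(s')$ for some $s<e<s'$ in these two parts. By
Lemma~\ref{lem:overlap}, there is an order-reversing parallelism $\gamma$ from $L$ to itself
that fixes $e$. If $\gamma i\le i'$, replace $i$ by $\gamma i$. Otherwise replace $i'$ by
$\gamma^{-1}i'$. In both cases fewer breaks remain between the two.

Now let $L,L',i,j$ be as in the proposition. By convexity, the traces share a geodesic
between two distinct $d$-blocks. This geodesic meets infinitely many blocks. Otherwise, by
saturation, its intersection with the first block would be internal and would have a last
point, although adjacent points lie in the same block. So some arc of $L$ and some arc of
$L'$ share two blocks, and Lemma~\ref{lem:overlap} gives a parallelism from $L$ to $L'$.
Composing with a parallelism of $L'$ to itself, we obtain one, $\gamma$, with $\gamma i=j$.

Choose $i_0<i_1$ in one arc of $L$ whose images under $\gamma$ lie in one arc of $L'$, and
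apply Lemma~\ref{lem:overlap} again. Its parallelism agrees with $\gamma$ at two points, so it
is $\gamma$. After shifting $t$, we may therefore assume that $\tau=i+c$ and $\tau'=j+c'$ with
$c,c'\in\Z$. Absorb these finitely many iterations into $H$. The result is a word over
$\Lambda$, because $i,j\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
A valid identity is true by transfer, and $\Z$ is pure, so Lemma~\ref{lem:red}(2) derives it.
To decide validity, search in parallel for a derivation and for a counterexample.
\end{proof}

\section{Termination of equality checking and type checking}\label{sec:check}

\subsection{Definability}

``Definable'' means effectively definable in Presburger arithmetic. Definable sets are finite
unions of linear sets, and definable functions are piecewise affine over $\Q$ \cite{GS}.
Quantifier elimination also gives the following fact.
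\begin{quote}
(P) If $f(z,t)$ is definable and has finite range, one can compute $M$ and finitely many
definable cut points $c_j(z)$ such that, for fixed $z$, the value $f(z,t)$ depends only on
$t\bmod M$ on each interval that they delimit.
\end{quote}
A \emph{guarded word} is a loop word with variables over $\N$, definable bounds in $\N$, and
conditionals with definable conditions.

\begin{lem}[Guards]\label{lem:guard}
It is decidable whether an identity between guarded words holds on a definable set.
\end{lem}
\begin{proof}
For a guarded word $E(z)$ we compute a modulus $M$ and a finite definable partition. Each
piece lies in a class $\rho+M\N^r$, and on it $E(\rho+Mw)=E'(w)$ for a loop word $E'$ over
$\Z$. Note that $M$ can be replaced by any multiple. Products, inverses and conditionals need
only common refinements.

For $\prod_{t<e(z)}B(z,t)$, take such a partition for $B$. By (P), we can enlarge $M$ so that
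the tuple of pieces containing $(z,Mt'),\dots,(z,Mt'+M-1)$ is constant on each of boundedly
many intervals of $t'$, with definable ends. Group the iterations $M$ at a time. Each
interval gives one loop without conditionals, and fewer than $M$ iterations are left over.
Partition the values of $z$ so that the pieces involved and $e\bmod M$ are fixed and all
ends are affine. A further increase of the modulus makes their coefficients integers.

Finally, split the given set along the partition and parametrise the linear sets that
result. This leaves finitely many identities between loop words, to be checked on sets
$\N^s$. By Lemma~\ref{lem:closed} we may check them on $\Z^s$, and Theorem~\ref{thm:words}
applies.
\end{proof}

A \emph{state} of a type $T$ is a pair $(p,z)$. Here $p$ is an occurrence of a subterm, and
$z$ gives values to the parameters and to the indices of the recursors whose bodies contain
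$p$. States have the following \emph{successors}.
\begin{itemize}
\item A constructor leads to its payloads and continuations.
\item A conditional leads to the selected branch.
\item The state $(\Rec{S}{B}\,e,\ z)$ leads to $(B,(z,e-1))$, or to $(S,z)$ if $e=0$.
\item Its variable $(\xx,(z,i))$ leads to $(B,(z,i-1))$, or to $(S,z)$ if $i=0$.
\end{itemize}
Unfolding this acyclic graph and retaining the constructors gives the normal form. An
\emph{attribute} assigns to each state a value in a finite set. This value is a definable
function of the state, of the values at its successors, and possibly of extra variables.

\begin{lem}[Attributes]\label{lem:attr}
Every attribute is definable.
\end{lem}
\begin{proof}
By induction on the subterm at $p$, the value at $(p,z)$ is definable from $z$, the extra
variables, and the value at the successor of the free recursor variable, if there is one.
Only recursors need an argument.

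Let $q_0$ be the value at $(S,z)$ and $q_{i+1}$ the value at $(B,(z,i))$. Then
$q_{i+1}=f_{z,i}(q_i)$, where $f_{z,i}$ is a definable map of a finite set to itself. By (P),
$f_{z,i-1}\circ\dots\circ f_{z,0}$ is a product of boundedly many powers of definable maps,
with definable exponents. Powers in a finite monoid are ultimately periodic, so this product
is definable.

The values needed for the recursor variables are these $q_i$. We substitute them, starting
from the outermost recursor.
\end{proof}

\subsection{Codes of normal forms}

Normal forms can have exponential size, while loop words have polynomial length. We use
cancellation in $F$ to remove the continuations that branches have in common.

Fix $K\ge1$. We first relabel the normal forms of the two types being compared.

\paragraph{Names.}
List the free $\mu$-variables of each subtree in order of first occurrence. At each node,
record where the entries of its children's lists appear in its own list, or that they are
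bound at this node. Then erase the names. The result is invariant under renaming, and a
closed term can be rebuilt from it, top down, up to renaming. So $\alpha$-equivalence becomes
equality of trees. This is a variant of co-de Bruijn notation \cite{McB}.

\paragraph{Main children.}
The \emph{weight} of a node is the minimum of $K$ and its Strahler number. A node is
\emph{heavy} if its weight is $K$, and \emph{light} otherwise. A continuation is a \emph{main}
child if it has the same weight as its parent. Record in each label which children are main.
Write $v_*$ for the first main child of $v$, if there is one. The \emph{spine} of $v$ is
$v,v_*,v_{**},\dots$.

\medskip
There are finitely many labels, apart from the indices $\vec e$. They are definable by
Lemma~\ref{lem:attr}.

Let $n$ be the largest number of children. Choose freely independent elements of $F$: one
element $\alpha_f$ for each label $f$, and elements $\mathtt a_j,\mathtt b_j$ for
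$0\le j\le n$. Let $\iota_j$ be the endomorphism sending $\mathtt a,\mathtt b$ to
$\mathtt a_j,\mathtt b_j$. Define \emph{letters}
\[
\langle f;g_0,\dots,g_n\rangle=c^{-1}\alpha_f\,c,\qquad c=\iota_0(g_0)\cdots\iota_n(g_n).
\]
Distinct tuples give distinct members of a free basis of a subgroup of $F$.

Let $v$ have label $f$, indices $e_1,\dots,e_r$ and children $v_1,v_2,\dots$. Its \emph{code}
is
\begin{equation}\label{eq:code}
\Phi(v)=\langle f;g_0,\dots,g_n\rangle\,\Phi(v_*),\qquad
g_j=\begin{cases}\Phi(v_j)\Phi(v_*)^{-1}&\text{if $v_j$ is main,}\\
\Phi(v_j)&\text{otherwise,}\end{cases}
\end{equation}
with $g_0=\mathtt a^{e_1}\mathtt b\cdots\mathtt a^{e_r}\mathtt b$. A missing child, or a
missing $v_*$, has code $1$.

The code is a positive word in the letters. Its first letter and the remainder determine the
label, the indices and the codes of all children. By induction on height, \emph{$\Phi$ is
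injective}.

Define approximations as follows. Put $\Phi_0=1$. Define $\Phi_{k+1}$ by \eqref{eq:code},
using $\Phi_k$ inside the $g_j$ and $\Phi_{k+1}(v_*)$ as the last factor. A type is
\emph{$(K,k)$-stable} if $\Phi_{k+1}=\Phi_k$ on all subtrees of its normal forms under
$\Gamma$. In that case $\Phi_k$ satisfies \eqref{eq:code} on these subtrees, so it equals
$\Phi$ there.

\begin{lem}[Computing codes]\label{lem:compute}
For first-order types and given $K,k$, it is decidable whether a type is $(K,k)$-stable, and
whether two types have the same $\Phi_k$ under every valuation satisfying $\Gamma$.
\end{lem}
\begin{proof}
List the states of $T$ recursively. A state comes first, followed by the lists of its
immediate subterms. For a recursor, these are the lists of the body for $i=e-1,\dots,0$,
followed by the list of the base. A nest of loops with definable bounds produces this list.
It contains each reachable state once, before its successors.

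The statements ``$u$ is reachable from $v$'' and ``$u$ is on the spine of $v$'' are attributes
of $v$ with extra variable $u$, so they are definable. For reachable $v$, the value
$\Phi_{k+1}(v)$ is a product over all listed states $u$. The factor is the letter of $u$,
computed with $\Phi_k$, if $u$ is a constructor on the spine of $v$, and it is $1$ otherwise.
By induction on $k$, this is a guarded word in the variables of $v$. Apply
Lemma~\ref{lem:guard}.
\end{proof}

\begin{lem}[Stability]\label{lem:stable}
Every tame type is $(K,k)$-stable for some $K$ and $k$.
\end{lem}
\begin{proof}
Take $K$ larger than the Strahler number of every exit. The \emph{rank} of a node is the
least $k\ge1$ such that its letter in $\Phi_{k'}$ equals its letter in $\Phi$ for all
$k'\ge k$. It is enough to bound the ranks uniformly. By induction on the nesting of
payloads, we may assume a bound for nodes inside payloads.

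\smallskip\noindent\textbf{Case: $v$ is light.}
There is at most one main child, and its $g_j$ is $1$. Every other $g_j$ is a product of
letters of nodes that are inside payloads or have smaller weight. Induction on the weight
bounds the rank.

\smallskip\noindent\textbf{Case: $v$ is heavy.}
Children that are not main are light or are payloads, so they are already covered. Let $v$
come from the occurrence $p$. Its tree is the normal form of the subterm at $p$, with a
single tree $X$ substituted for the free recursor variable $\xx$, if this occurs. Outside the
copies of $X$, all proper descendants of $v$ come from occurrences strictly inside $p$.

The spines of the main children consist of heavy nodes. If $\xx$ does not occur, or if $X$
is light, they never enter $X$. Otherwise, by the choice of $K$, every node on them outside
$X$ contains $\xx$, and hence has a heavy child. Then all these spines reach $X$, and the
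common factor $\Phi_{k'}(X)$, or $\Phi(X)$, cancels in $g_j$.

Either way, $g_j$ is a fixed group expression in the letters of nodes that come from strictly
inside $p$. Induction on the size of the subterm at $p$ bounds the rank.
\end{proof}

\subsection{The algorithm}

\begin{thm}[Decidability of extensional equality]\label{thm:main}
There is an algorithm that decides $\Gamma\models T\equiv T'$ for all first-order types $T,T'$
of which at least one is tame.
\end{thm}
\begin{proof}
Using Lemma~\ref{lem:compute}, enumerate the pairs $(K,k)$ until one of the two types is
$(K,k)$-stable. The search ends by Lemma~\ref{lem:stable}. Stability depends only on the
relabelled normal forms, so if the other type is not $(K,k)$-stable, the types differ. If
both are stable, then $\Phi_k=\Phi$ on both. Since $\Phi$ is injective, the types are equal
exactly when their values of $\Phi_k$ agree. Lemma~\ref{lem:compute} decides this.
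\end{proof}

The algorithm is not told which type is tame, nor the bound on its exits. Whenever it halts
on two first-order types, tame or not, its answer is correct.

\begin{cor}[Termination of type checking]\label{cor:check}
In the syntax-directed rules for annotated processes of \cite[\S4.2]{DYBH}, let $\equiv$ be
extensional equality. Assume, as is done there, that the side conditions
$\Gamma\models\mathtt P$ are decidable. If the types are first-order and the annotations are
tame, then type checking terminates.
\end{cor}
\begin{proof}
The termination proof in \cite[\S4.2]{DYBH} requires of $\equiv$ only that each equality test
terminates. Each test has an annotation on one side. Process types $\Pi i{:}I.\Delta$ are
compared by adding $i\in I$ to $\Gamma$ and comparing channel by channel. So
Theorem~\ref{thm:main} applies to every test.
\end{proof}

The pipeline, ring and mesh types of \cite[\S5]{DYBH} are branch-free and have linear indices.
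Their equations are therefore decided for all sizes and all participants at once.

\section{Limits of decidability}\label{sec:limits}

One would like extensional equality to be decidable for all recursors over a decidable index
theory. Part (1) below shows that it is not. For subtyping we use the rules of \cite{DYBH},
under which a selection type lies below one that offers more labels.

\begin{thm}[Undecidability]\label{thm:undec}
The following problems are undecidable.
\begin{enumerate}
\item[(1)] Extensional equality of a branch-free type with $\End$, when indices are
Presburger but recursor variables may have $\Pi$-kinds and be applied under index
abstractions.
\item[(2)] The same problem without recursors, when conditions may use multiplication.
\item[(3)] Subtyping under all valuations between linear first-order types, even without
conditionals and with parameters as the only loop bounds.
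\end{enumerate}
\end{thm}
\begin{proof}
Let $O=\ !\langle\mathtt p,\Nat\rangle;\End$.

(1) A two-counter machine has a definable step function $(q,a,b)\mapsto(q',a',b')$. The type
\[
\Rec{(\Pi q,a,b.\,\End)}{\Pi q,a,b.\ \If{q=q_{\rm halt}}{O}{\xx\,q'\,a'\,b'}}\ n\ q_0\ 0\ 0
\]
normalises to $O$ if the machine halts in fewer than $n$ steps, and to $\End$ otherwise.
Halting is undecidable \cite{Minsky}.

(2) For polynomials $P,Q$ over $\N$, the type $\If{P=Q}{O}{\End}$ equals $\End$ exactly when
$P=Q$ has no solution in natural numbers. This is undecidable \cite{Mat}.

(3) For a context $C$ and a polynomial $P$ over $\N$, define $C^P$ by $C^0[T]=T$, $C^1=C$ and
\[
C^{P+Q}[T]=C^P[C^Q[T]],\qquad C^{nP}[T]=\Rec{T}{C^P[\xx]}\ n .
\]
Take
\[
C=\oplus\langle\mathtt p,\{l:[\ ]\}\rangle,\qquad
D=\oplus\langle\mathtt p,\{l:[\ ],\ l':\End\}\rangle,\qquad
Z=\oplus\langle\mathtt p,\{l':\End\}\rangle .
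\]
The types $C^P[Z]$ and $D^Q[Z]$ are linear. Under a given valuation, the first is a subtype of
the second exactly when $P\le Q$. Given an integer polynomial $W$, write $W^2-1=Q-P$ with
$P,Q$ over $\N$. Subtyping then holds under all valuations exactly when $W$ has no zero in
natural numbers.
\end{proof}

\section{Conclusion and related work}\label{sec:related}

For tame first-order protocols, extensional equality can replace the incomplete equality of
\cite{DYBH} without losing termination. The result has several limitations.

We have not settled equality when neither type is tame. A loop may then be left for an
unbounded sequence of further choices, and the Strahler number no longer tells the exit from
the continuing branch. Our algorithm searches for derivations, and we give no complexity
bound. The FFT type of \cite{DYBH} uses exponential indices and is outside our fragment.
Finally, we do not treat equality up to the unfolding of $\mu$.

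\subsection{Related work}

\paragraph{Parameterised and indexed session types.}
Pabble \cite{NY} obtains terminating projection and checking through a restricted protocol
language. Castro et al.\ \cite{CHJNY} decide the inference of role variants and
well-formedness for role-parametric protocols. Charalambides, Dinges and Agha \cite{CDA}
decide a structural equivalence by normalisation. Label-dependent session types \cite{TV}
have a type-level recursor with an equality based on unfolding. To our knowledge, none of
these decides whether differently organised nests of loops agree for all parameters.

Das and Pfenning \cite{DP} prove that equality is undecidable for recursive session types
with Presburger refinements. Theorem~\ref{thm:undec}(1) is a simple counterpart of their
result for recursors.

\paragraph{Iterated terms and transducers.}
The closest decision procedure is that of Hermann and Salzer \cite{HS} for the word problem
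of recurrent term schematisations, such as primal grammars \cite{HG}. It needs no tameness
hypothesis, and it reduces the problem to Presburger arithmetic through unification. That
route is unavailable for our nested loops, where the set of parameters at which two types
agree can be $\{nm=k\}$.

Nested loops over input strings define the polyregular functions \cite{Boj}. Their
equivalence problem is open, and its higher-order extension is undecidable \cite{BFS}. Our
loops have numerical inputs, and we do not settle that problem.

\paragraph{Parametric words.}
Lyndon \cite{Lyn} solved the word problem for words with polynomial exponents. These are the
loop words in which no body depends on its own index, and Theorem~\ref{thm:words} removes that
restriction. Treating parametric words as infinite words follows Myasnikov, Remeslennikov and
Serbin \cite{MRS}. The forests $\TT_d$ adapt ideas from Bass--Serre theory \cite{Serre} and
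from tree-graded spaces \cite{DS}. Rule \textsc{Ind} is a form of Goodstein's uniqueness rule
\cite{Good}.

\end{document}
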